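\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\e}{\varepsilon}

\title{\bf A short proof of the Tur\'an bound\\ for bipartite subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For integers $s,t,k\geq 2$, let $K_{s,t}^k$ be the subdivision of $K_{s,t}$ in which every edge becomes a path of length $k$. Conlon, Janzer and Lee conjectured that an $n$-vertex graph with no copy of $K_{s,t}^k$ has $O(n^{1+\frac1k-\frac1{sk}})$ edges. Jiang and Qiu proved this for $k=3,4$, and Janzer then proved it for all $k$. Both proofs classify paths and spiders by a recursively defined sequence of thresholds, and both quote a substantial lemma of Conlon, Janzer and Lee on paths.

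We give a short, self-contained proof for all $k$. It has a single threshold, and one deletion process takes the place of the classification. The proof also shows that the implied constant is $O_{s,k}(t^{1-\frac1k+\frac1{sk}})$.
\end{abstract}

\section{Introduction}

The {\it Tur\'an number} $\ex(n,H)$ of a graph $H$ is the maximum size of an $n$-vertex graph having no subgraph isomorphic to $H$. Its order of magnitude is unknown for most bipartite $H$. Much of the work on the bipartite case has been guided by the conjecture of Erd\H{o}s and Simonovits \cite{Erdos} that every rational $r\in(1,2)$ admits a graph $H$ with $\ex(n,H)=\Theta(n^r)$. Bukh and Conlon \cite{BC} proved the analogue for finite families. A proof of the conjecture itself, found by an AI model, was reported in \cite{AB} and is presented in \cite{eight}.

Subdivisions have been central to these developments. Write $K_{s,t}^k$ for the graph formed from $K_{s,t}$ by turning its edges into internally disjoint paths of length $k$. When $t$ is large in terms of $s$ and $k$, the construction in \cite{BC} gives $\ex(n,K_{s,t}^k)=\Omega(n^{1+\frac1k-\frac1{sk}})$. Conlon, Janzer and Lee \cite{CJL} conjectured a matching upper bound and proved it for $k=2$. The cases $k=3,4$ form the main theorem of Jiang and Qiu \cite{JQ}, and the general case is due to Janzer \cite{Janzer}. The purpose of this paper is to give a simpler proof of the full result.

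\begin{theorem}\label{main}
If $s,t,k\geq 2$ are integers, then $\ex(n,K_{s,t}^k)=O(n^{1+\frac1k-\frac1{sk}})$.
\end{theorem}

The closest earlier proof, and the simplest one we know, is Janzer's. It defines admissible and good paths, and then admissible and good spiders, by recursion on their size, using rapidly growing thresholds. It quotes from \cite[Section 6]{CJL} the fact that most paths are good. It then extracts disjoint spiders from large admissible families and uses them to show that most spiders are good. Such recursions also underlie the more general results in \cite{JQ2} and \cite{eight}.

We need neither the recursion, nor the extraction of disjoint spiders, nor the quoted lemma. We run a deletion process on {\it all} copies of a tree. Whenever the remaining copies with given leaves can be hit by a small set of vertices, we discard them and {\it record that set}. One extension lemma, which serves for both paths and spiders, implies that few copies survive. The recorded sets then let us recover a typical spider from its leaves, one vertex at a time, with a bounded number of choices at each step.

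Several ingredients come from earlier work. The plan of counting spiders by their leaves and controlling their sub-spiders is from \cite{JQ}. Deletion processes with two rules similar to ours appear in \cite[Section 3]{Janzer} and in work of Bukh and Tait \cite{BT}, and are in the spirit of F\"uredi's delta-system method \cite{Furedi}. Lemma \ref{stretch}, including its treatment of parity, is Janzer's method of lengthening legs, recast as an induction. In Lemma \ref{paths}, the idea of placing one side of $K_{s,t}$ in a single neighborhood and reaching the other side through the far ends of the paths is from \cite{CJL}. What is new here is the use of recorded hitting sets in place of thresholds, and the short deduction of the path case from Lemma \ref{stretch}. No result from these papers is assumed.

Section 2 fixes notation, Section 3 proves Theorem \ref{main}, and Section 4 records the dependence on $t$.

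\section{Notation and a regularization lemma}

Fix $s,t,k\geq2$ and put $\alpha=\frac1k-\frac1{sk}$. A graph is {\it $K$-almost-regular} if its maximum degree is at most $K$ times its minimum degree. We use a form of the regularization lemma of Erd\H{o}s and Simonovits \cite{ES} (see also \cite{JS}), and include a version of their argument for completeness.

\begin{lemma}\label{regular}
There is an integer $K=K(\alpha)$ such that, for all $c\geq1$, every graph $G_0$ with $e(G_0)\geq Kc\,v(G_0)^{1+\alpha}$ has a $K$-almost-regular subgraph $G$ of minimum degree at least $c\,v(G)^\alpha$.
\end{lemma}

\begin{proof}
Take an integer $q$ with $q^\alpha\geq18$ and let $K=4q$. Choose $H\subseteq G_0$ maximizing $\gamma=e(H)/v(H)^{1+\alpha}$. Put $m=v(H)$ and $d=e(H)/m=\gamma m^\alpha$, so that $m>d\geq\gamma\geq Kc$. The set $X$ of vertices of degree more than $2qd$ in $H$ has size at most $m/q$. Split $V(H)$ into sets $V_1,\dots,V_q$ of size at most $2m/q$. Every edge meeting $X$ lies inside some $X\cup V_i$, so by the choice of $H$ there are at most $q\gamma(3m/q)^{1+\alpha}\leq e(H)/2$ such edges. Delete them, leaving at least $dm/2$ edges, and then repeatedly delete vertices of degree less than $d/2$. A nonempty graph $G$ remains. Its degrees lie between $d/2$ and $2qd$, and $d/2\geq c\,v(G)^\alpha$.
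\end{proof}

With this $K$, set
\[
h=skt,\qquad \e=\tfrac14(4K)^{-sk},\qquad M=2h(2/\e)^s.
\]
Note that $K_{s,t}^k$ has at most $h$ vertices and that $M\geq2h$. Throughout Section 3, $G$ is a $K_{s,t}^k$-free $K$-almost-regular graph with $n$ vertices, maximum degree $\Delta$ and minimum degree
\begin{equation}\label{degree}
\delta\geq sM/\e.
\end{equation}

A {\it copy} of a tree $T$ is an injective homomorphism $F:T\to G$. There are at most $n\Delta^{e(T)}$ copies of $T$, and a copy of a subtree $T'$ extends to at most $\Delta^{e(T)-e(T')}$ of them. We fix an order $x_1,\dots,x_p$ on the leaves of $T$. The {\it leaf vector} of $F$ is $(F(x_1),\dots,F(x_p))$, and the {\it interior} of $F$ is the set of images of the non-leaves. A {\it spider} is a union of paths of positive length, its {\it legs}, which start at a common vertex, its {\it center}, and are otherwise disjoint. We allow spiders with two legs.

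\section{Building subdivisions using flexible families}

\subsection{Flexible families and pinned copies}

In this subsection, $T$ is a tree with at least two edges and with leaves $x_1,\dots,x_p$, where $p\leq s$. Let $y_i$ be the neighbor of $x_i$ in $T$. No $y_i$ is a leaf.

\begin{definition}
A possibly empty family $\cF$ of copies of $T$ is {\it flexible} if the following hold for every $F\in\cF$ and every set $Z$ of at most $M$ vertices of $G$.
\begin{itemize}
\item[(F1)] Some $F'\in\cF$ has the same leaf vector as $F$ and has interior disjoint from $Z$.
\item[(F2)] For each $i$, some $F'\in\cF$ agrees with $F$ on $T-x_i$ and has $F'(x_i)\notin Z$.
\end{itemize}
\end{definition}

Suppose that a set $Z_T(\vec v)\subseteq V(G)$ has been assigned to each $\vec v\in V(G)^p$. We call a copy of $T$ with leaf vector $\vec v$ {\it pinned} if its interior meets $Z_T(\vec v)$.

\begin{lemma}\label{prune}
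There are sets $Z_T(\vec v)$ of size at most $M$ and a flexible family $\cF$ of copies of $T$ such that all but at most $|\cF|+\e n\Delta^{e(T)}$ copies of $T$ are pinned.
\end{lemma}

\begin{proof}
Start with all sets $Z_T(\vec v)$ empty and with $\cF$ consisting of all copies of $T$. While $\cF$ is not flexible, perform one of the following steps.
\begin{itemize}
\item If (F1) fails for $F$ and $Z$, let $\vec v$ be the leaf vector of $F$. Set $Z_T(\vec v)=Z$ and delete all members of $\cF$ with leaf vector $\vec v$.
\item If (F2) fails for $F$, $Z$ and $i$, delete all members of $\cF$ that agree with $F$ on $T-x_i$.
\end{itemize}
Each step deletes $F$, so the process stops at a flexible family. The first step occurs at most once for each $\vec v$, and every copy it deletes is pinned. The second step occurs at most once for each $i$ and each copy of $T-x_i$. It deletes at most $M$ copies, as they all send $x_i$ into $Z$. In total it therefore deletes at most $sMn\Delta^{e(T)-1}\leq\e n\Delta^{e(T)}$ copies, by \eqref{degree}.
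\end{proof}

Using (F1) and (F2) alternately, we can lengthen $T$ at its leaves. For a vector $\vec b=(b_1,\dots,b_p)$ of nonnegative integers, let $T(\vec b)$ be obtained from $T$ by attaching a new path of length $b_i$ at each $x_i$. The far end of this path is the $i$-th leaf of $T(\vec b)$. The {\it $\vec b$-anchors} of a copy $F$ of $T$ are the vertices $r_1,\dots,r_p$ given by
\[
r_i=\begin{cases}F(x_i)&\text{if $b_i$ is even},\\ F(y_i)&\text{if $b_i$ is odd}.\end{cases}
\]

\begin{lemma}\label{stretch}
Let $F$ belong to a flexible family $\cF$ of copies of $T$, and suppose that its $\vec b$-anchors $r_1,\dots,r_p$ are distinct. If $Z\subseteq V(G)$ and $|Z|+\sum_i b_i\leq M$, then some copy of $T(\vec b)$ has leaf vector $(r_1,\dots,r_p)$ and interior disjoint from $Z$.
\end{lemma}

\begin{proof}
We use induction on $\sum_i b_i$. When the sum is zero, this is (F1). Otherwise choose an index $i$, a copy $F'\in\cF$ and a vertex $r_i'$ as follows.
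\begin{itemize}
\item If some $b_i$ is odd, take $F'$ from (F2) for this $i$, and let $r'_i=F'(x_i)$.
\item If all entries are even, take any $i$ with $b_i>0$, take $F'$ from (F1), and let $r'_i=F'(y_i)$.
\end{itemize}
Obtain $\vec b'$ from $\vec b$ by lowering $b_i$ by one. In both cases $r'_i$ is a neighbor of $r_i$ outside $Z$, and the $\vec b'$-anchors of $F'$ are $r_1,\dots,r_p$ with $r_i$ replaced by $r_i'$. They are distinct, since $F'$ is injective. By induction they form the leaf vector of a copy of $T(\vec b')$ whose interior avoids $Z\cup\{r_i\}$. This copy does not contain $r_i$, and adding the edge $r_i'r_i$ gives the required copy of $T(\vec b)$.
\end{proof}

\subsection{Building subdivisions using spiders and paths}

We now show that flexible families are small for the two kinds of tree that we need.

\begin{lemma}\label{spiders}
Let $T$ be a spider with $s$ legs, of lengths $\ell_1,\dots,\ell_s\leq k$, at most one of which equals $1$. Then every flexible family of copies of $T$ is empty.
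\end{lemma}

\begin{proof}
Suppose that $F$ belongs to a flexible family, and put $b_i=k-\ell_i$. As at most one leg has length $1$, the vertices $y_1,\dots,y_s$ are distinct, and hence so are the $\vec b$-anchors of $F$. Apply Lemma \ref{stretch} $t$ times, each time letting $Z$ be the union of the interiors found so far. This is allowed because $|Z|+\sum_i b_i\leq(t-1)sk+sk\leq M$. We obtain $t$ spiders with legs of length $k$, the same $s$ leaves and disjoint interiors. Together they form $K_{s,t}^k$, a contradiction.
\end{proof}

\begin{lemma}\label{paths}
Let $T$ be a path of length $\ell$, where $2\leq\ell\leq k$. Then every flexible family $\cF$ of copies of $T$ satisfies $|\cF|\leq\e n\Delta^\ell$.
\end{lemma}

\begin{proof}
We write copies of paths as sequences of vertices. For a vertex $w$ and an $s$-set $A\subseteq N(w)$, let $\cQ(w,A)$ be the set of paths $Q=v_1\dots v_\ell$ such that $v_1=w$ and $aQ\in\cF$ for all $a\in A$. We first show that
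\begin{equation}\label{common}
|\cQ(w,A)|\leq\frac{2h}{M}\Delta^{\ell-1}.
\end{equation}
Call two distinct vertices {\it linked} if, for every set $Z$ of at most $h$ vertices, they are joined by a path of length $k$ whose interior avoids $Z$. Let $B$ be the set of vertices linked to every vertex of $A$. Then $|B|<t$, since otherwise we could build $K_{s,t}^k$ on $A$ and $t$ vertices of $B$, one path at a time.

\medskip
{\bf Case 1.} $\ell\geq3$ or $k$ is even.

\smallskip
Let $m\in\{\ell-1,\ell\}$ have the same parity as $k$; then $m\geq2$. For $Q=v_1\dots v_\ell\in\cQ(w,A)$ and $a\in A$, the $(0,k-\ell)$-anchors of $aQ$ are $a$ and $v_m$. As $h+k\leq M$, these two vertices are linked by Lemma \ref{stretch}. Thus $v_m\in B$. Choosing $v_2,\dots,v_\ell$ in turn, we get $|\cQ(w,A)|\leq t\Delta^{\ell-2}$. This implies \eqref{common}, since $\Delta\geq M$.

\medskip
{\bf Case 2.} $\ell=2$ and $k$ is odd.

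\smallskip
Let $Y=\{y:wy\in\cQ(w,A)\}$. Any vertex $u\notin A$ with more than $h$ neighbors in $Y$ belongs to $B$. Indeed, given $a\in A$ and a set $Z$ of at most $h$ vertices, pick a neighbor $y\in Y\setminus Z$ of $u$. Lemma \ref{stretch}, applied to $awy$ with $\vec b=(0,k-3)$, gives a path of length $k-1$ from $a$ to $y$ whose interior avoids $Z\cup\{u\}$. We extend it by the edge $yu$.

Now fix $a\in A$ and let $U=N(a)\setminus(A\cup B)$. By (F1), each $y\in Y$ has more than $M$ common neighbors with $a$. At least $M-s-t\geq M/2$ of them lie in $U$. On the other hand, each vertex of $U$ has at most $h$ neighbors in $Y$. Hence $|Y|M/2\leq h|U|\leq h\Delta$, which is \eqref{common}.

\medskip
We finish with the double count of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. There are at most $R=n\Delta^{\ell-1}$ paths $Q$ of length $\ell-1$. For each of them, let $d(Q)$ be the number of vertices $a$ with $aQ\in\cF$. By (F2), either $d(Q)=0$ or $d(Q)>M\geq2s$. So \eqref{common} and the definition of $M$ give
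\[
\sum_Q d(Q)^s\leq 2^s s!\sum_Q\binom{d(Q)}{s}
=2^s s!\sum_{w,A}|\cQ(w,A)|
\leq 2^s n\Delta^s\cdot\frac{2h}{M}\Delta^{\ell-1}=(\e\Delta)^sR.
\]
By H\"older's inequality, $|\cF|=\sum_Q d(Q)\leq\e\Delta R=\e n\Delta^\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $S$ be the spider with $s$ legs of length $k$. Call a subtree of $S$ a {\it piece} if it is either a path of length between $2$ and $k$, or an $s$-legged spider with the same center as $S$ and at most one leg of length $1$. For each piece $T$, fix sets $Z_T(\vec v)$ as in Lemma \ref{prune}. By Lemmas \ref{spiders} and \ref{paths}, all but at most $2\e n\Delta^{e(T)}$ copies of $T$ are pinned.

Call a copy of $S$ {\it typical} if its restriction to every piece is pinned. Embedding greedily, we find at least $n(\delta-sk)^{sk}\geq n(\delta/2)^{sk}$ copies of $S$. There are at most $2^{sk}$ pieces, so the number of copies that are not typical is at most
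\[
2^{sk}\cdot2\e n\Delta^{sk}\leq 2\e n(2K\delta)^{sk}=\tfrac12n(\delta/2)^{sk}.
\]
Hence at least $\frac12n(\delta/2)^{sk}$ copies are typical. We now bound their number from above.

\medskip
{\bf Claim.} If $X\subseteq V(S)$ contains all leaves of $S$, then each map $\varphi:X\to V(G)$ extends to at most $(skM)^{|V(S)\setminus X|}$ typical copies of $S$.

\medskip
{\it Proof of Claim.} We use induction on $|V(S)\setminus X|$, the case $X=V(S)$ being trivial. For $X\neq V(S)$, we first find a piece $T$ whose leaves lie in $X$ and whose other vertices do not. Take a component $D$ of $S-X$, and let $T$ be the tree formed by the edges of $S$ that meet $D$. Its leaves lie in $X$, and its non-leaves are the vertices of $D$. If $D$ misses the center of $S$, then $T$ is a path of length at least $2$ within one leg, so it is a piece. Otherwise $T$ is an $s$-legged spider. It is a piece unless two of its legs have length $1$, and in that case we replace $T$ by the path formed by those two legs.

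The map $\varphi$ determines a leaf vector $\vec v$ for $T$. Every typical copy extending $\varphi$ sends some non-leaf $x$ of $T$ to some $z\in Z_T(\vec v)$. There are at most $skM$ pairs $(x,z)$. For each of them, apply the induction hypothesis to the extension of $\varphi$ by $x\mapsto z$. This proves the claim.

\medskip
Taking $X$ to be the set of leaves and summing over the $n^s$ maps $\varphi$, we obtain
\[
\tfrac12n(\delta/2)^{sk}\leq n^s(skM)^{sk+1-s}.
\]
Since $\alpha=\frac{s-1}{sk}$, this gives $\delta\leq4(skM)^{1-\alpha}n^\alpha$. Recalling the assumption \eqref{degree}, we have shown that the minimum degree $\delta$ of any $K_{s,t}^k$-free $K$-almost-regular graph on $n$ vertices satisfies
\begin{equation}\label{final}
\delta<sM/\e\qquad\text{or}\qquad\delta\leq4(skM)^{1-\alpha}n^\alpha.
\end{equation}
In particular $\delta<cn^\alpha$ for some constant $c=c(s,t,k)\geq1$. By Lemma \ref{regular}, every $K_{s,t}^k$-free graph $G_0$ has fewer than $Kc\,v(G_0)^{1+\alpha}$ edges. \qed

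\section{Concluding remarks}

The constants $K$ and $\e$ depend only on $s$ and $k$, and $M$ is linear in $t$. The proof therefore gives the following sharper form of Theorem \ref{main}.

\begin{proposition}\label{dependence}
For all integers $s,k\geq2$ there is a constant $C=C(s,k)$ such that, for all $t\geq2$ and $n\geq1$,
\[
\ex(n,K_{s,t}^k)\leq C\,t^{1-\frac1k+\frac1{sk}}\,n^{1+\frac1k-\frac1{sk}}.
\]
\end{proposition}

\begin{proof}
As $\delta<n$, the first alternative in \eqref{final} implies $\delta\leq(sM/\e)^{1-\alpha}n^\alpha$. So in the last step of the proof of Theorem \ref{main} we may take $c=5(skM/\e)^{1-\alpha}=O_{s,k}(t^{1-\alpha})$.
\end{proof}

The graph $K_{2,t}^k$ is the theta graph made of $t$ paths of length $2k$. For this graph, Proposition \ref{dependence} recovers the upper bound of Bukh and Tait \cite{BT}. We do not know whether the power of $t$ is optimal when $n$ is large compared with $t$.

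\begin{thebibliography}{99}

\bibitem{AB} T. Adamczewski and T. F. Bloom, FrontierMath Erd\H{o}s, arXiv:2609.25050.

\bibitem{BC} B. Bukh and D. Conlon, Rational exponents in extremal graph theory, {\it J. Eur. Math. Soc.} 20 (2018), 1747--1757.

\bibitem{BT} B. Bukh and M. Tait, Tur\'an numbers of theta graphs, {\it Combin. Probab. Comput.} 29 (2020); arXiv:1804.10014.

\bibitem{eight} D. Conlon, O. Janzer, T. Jiang, J. Kim, J. Lee, H. Liu, S. Longbrake and L. Yepremyan, A proof of the rational exponents conjecture, arXiv:2610.18713.

\bibitem{CJL} D. Conlon, O. Janzer and J. Lee, More on the extremal number of subdivisions, {\it Combinatorica} 41 (2021); arXiv:1903.10631.

\bibitem{Erdos} P. Erd\H{o}s, On the combinatorial problems which I would most like to see solved, {\it Combinatorica} 1 (1981), 25--42.

\bibitem{ES} P. Erd\H{o}s and M. Simonovits, Some extremal problems in graph theory, in {\it Combinatorial Theory and its Applications I}, North-Holland, 1970, 377--390.

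\bibitem{Furedi} Z. F\"uredi, On finite set-systems whose every intersection is a kernel of a star, {\it Discrete Math.} 47 (1983), 129--132.

\bibitem{Janzer} O. Janzer, The extremal number of the subdivisions of the complete bipartite graph, {\it SIAM J. Discrete Math.} 34 (2020); arXiv:1906.04084.

\bibitem{JQ} T. Jiang and Y. Qiu, Tur\'an numbers of bipartite subdivisions, {\it SIAM J. Discrete Math.} 34 (2020); arXiv:1905.08994.

\bibitem{JQ2} T. Jiang and Y. Qiu, Many Tur\'an exponents via subdivisions, {\it Combin. Probab. Comput.} 32 (2023), 134--150.

\bibitem{JS} T. Jiang and R. Seiver, Tur\'an numbers of subdivided graphs, {\it SIAM J. Discrete Math.} 26 (2012), 1238--1255.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, {\it Colloq. Math.} 3 (1954), 50--57.

\end{thebibliography}

\end{document}
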